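\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\Db}{{\overline D}}
\newcommand{\Fb}{{\overline F}}
\newcommand{\Eb}{{\overline E}}
\newcommand{\xb}{{\overline\xi}}
\newcommand{\tb}{{\overline\theta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\res}{\mathop{\rm res}}
\begin{document}

\begin{center}
{\LARGE\bf Classification of the $N=2$}\\[0.4cm]
{\LARGE\bf supersymmetric GNLS hierarchies}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

We classify the integrable $N=2$ supersymmetric nonlinear Schr\"odinger equations with an arbitrary cubic coupling between any number of chiral and antichiral superfields. We determine all their even local symmetries and find that a nondegenerate higher symmetry exists if and only if the couplings form an associative superpair. The simple integrable cases make up two series, a supermatrix one, which contains the matrix GNLS hierarchies, and a queer one. Among the irreducible Fordy--Kulish equations, only those of the Grassmannians have an integrable extension of this kind. We also prove, for every order, the consistency and the involution property conjectured for the related reductions of the $N=2$ matrix KP hierarchy.

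\bigskip

\noindent{\bf 1. Introduction.}
The $N=2$ supersymmetric $(k|n,m)$ matrix Generalized Nonlinear Schr\"odinger (MGNLS) hierarchies were constructed by Bonora, Krivonos and Sorin \cite{bks1}, who extended their earlier work \cite{bks}. The fields are a chiral and an antichiral rectangular matrix. For fermionic entries the bosonic limit is the NLS equation that Fordy and Kulish \cite{fk} attach to a complex Grassmannian. These hierarchies were also obtained from a coset construction \cite{bks2}, and were followed by further matrix families \cite{ks,dgs} and by a version with unconstrained superfields \cite{sk,dls}. All these works start from a Lax operator or a current algebra and produce examples. To our knowledge it has remained unknown which couplings are integrable, and whether the other Fordy--Kulish equations have similar $N=2$ extensions. For the bosonic NLS equations the first question was answered by Svinolupov \cite{svi}: the couplings must form a Jordan pair. Associative algebras, for their part, are known to give integrable derivative NLS equations \cite{os,adl}.

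The purpose of this letter is to answer both questions for chiral and antichiral superfields. It turns out that $N=2$ supersymmetry replaces the Jordan identity by associativity. In section 2 we write down the general equations and state the main result, a description of their local symmetries of all orders. In section 3 we derive the conditions that a symmetry imposes on the couplings. In section 4 we show that they are sufficient by means of Lax operators, and settle on the way the consistency and involution conjectures of section 6 of \cite{bks1}. Section 5 lists the simple hierarchies, and section 6 is concerned with their bosonic limit.

\bigskip

\noindent{\bf 2. The $N=2$ super GNLS equations with arbitrary couplings.}
Let $V^+$ and $V^-$ be finite-dimensional complex ${\mathbb Z}_2$-graded spaces. The superfields $F$ and $\Fb$ take values in $V^+$ and $V^-$, respectively, and obey $DF=\Db\,\Fb=0$, where
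\begin{equation}
D=\frac{\partial}{\partial\theta}-\frac12\tb\partial,\quad
\Db=\frac{\partial}{\partial\tb}-\frac12\theta\partial,\quad
D^2=\Db^2=0,\quad \{D,\Db\}=-\partial ,
\label{DD}
\end{equation}
and $\partial=\partial/\partial z$ is also denoted by a prime. The components along odd vectors are fermionic. Odd vectors anticommute with $D$, $\Db$ and all fermionic quantities, so that $F$ and $\Fb$ themselves are even. Derivatives inside square brackets act only within the brackets.

By a {\it flow} $Y$ we mean a system $\partial_\tau F=Y^+$, $\partial_\tau\Fb=Y^-$ with $DY^+=\Db Y^-=0$. Here $Y^\pm$ are even polynomials, with constant coefficients and no constant term, in the components of $F^{(n)}$, $\Db F^{(n)}$, $\Fb^{(n)}$, $D\Fb^{(n)}$. We identify $Y$ with the derivation $\partial_\tau$, which commutes with $D$ and $\Db$, and write $Y_d$ for its part of degree $d$ in the fields. A {\it symmetry} of a flow is a flow commuting with it. We give $F,\Fb,D,\Db$ dimension $1/2$, and say that $Y$ has dimension $p$ if it raises dimensions by $p$. It is {\it phase invariant} if it commutes with $F\to cF$, $\Fb\to c^{-1}\Fb$.

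The most general phase invariant flow $X$ of dimension 2 with linear part $(F'',-\Fb'')$ is
\begin{equation}
\partial_tF=F''+2D\la F,\Fb,\Db F\ra,\qquad
\partial_t\Fb=-\Fb''+2\Db\la D\Fb,F,\Fb\ra ,
\label{X}
\end{equation}
where $\la\,\cdot,\cdot,\cdot\,\ra:V^\pm\times V^\mp\times V^\pm\to V^\pm$ are two arbitrary even trilinear maps. Indeed, let $h$ be the odd derivation with $hF^{(n+1)}=-\Db F^{(n)}$ and $hD\Fb^{(n)}=\Fb^{(n)}$, vanishing on the other generators. Then $\{D,h\}$ counts the factors other than an undifferentiated $F$. Every nonlinear term of $X^+$ contains $\Fb$, so their sum is $DG$ with $G$ of dimension 2. Thus $G$ is cubic and contains one fermionic derivative. Its terms of the type $FF\,D\Fb$ are annihilated by $D$, and the others give \p{X}. The second equation is treated in the same way. For the matrix product, \p{X} is the second MGNLS flow of \cite{bks1} with $\Fb$ rescaled.

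We call $V=(V^+,V^-)$ with these products a {\it pair}. Its {\it associators} are
\begin{align}
\ell(a_1,b_1,a_2,b_2,a_3)&=\la\la a_1b_1a_2\ra b_2a_3\ra-\la a_1\la b_1a_2b_2\ra a_3\ra,\nonumber\\
r(a_1,b_1,a_2,b_2,a_3)&=\la a_1b_1\la a_2b_2a_3\ra\ra-\la a_1\la b_1a_2b_2\ra a_3\ra,
\label{ass}
\end{align}
where $a_i\in V^\pm$, $b_j\in V^\mp$. If they all vanish, $V$ is an {\it associative superpair}. A couple $\gamma=(\gamma^+,\gamma^-)$ of even endomorphisms of $V^\pm$ belongs to the {\it centroid} if, for both products,
\begin{equation}
\gamma\la abc\ra=\la\gamma a,b,c\ra=\la a,\gamma b,c\ra=\la a,b,\gamma c\ra .
\label{cen}
\end{equation}
An {\it ideal} is a couple of graded subspaces that contains every product having one of its elements as an argument. The pair is {\it simple} if its products are not both zero and its only ideals are $0$ and $V$.

\medskip
\noindent{\it Proposition 1. A symmetry of \p{X} is determined by its linear part, and is a sum of symmetries of dimensions $p=0,1,2,\ldots$ of the form
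\begin{equation}
\partial_\tau F=\gamma^+\partial^pF+\ldots,\qquad
\partial_\tau\Fb=-\gamma^-(-\partial)^p\Fb+\ldots,
\label{Y}
\end{equation}
where the dots stand for nonlinear terms. A symmetry \p{Y} exists if and only if

(i) for $p=0$, $(\gamma^+,-\gamma^-)$ is a derivation of the products;

(ii) for $p=1,2$, $\gamma$ belongs to the centroid;

(iii) for $p\geq3$, $\gamma$ belongs to the centroid and annihilates all associators.}
\medskip

As is usual in the symmetry approach, we call \p{X} {\it integrable} if it has a symmetry \p{Y} with $p\geq3$ and invertible $\gamma^\pm$. By Proposition 1, {\it the equations \p{X} are integrable if and only if $V$ is an associative superpair}. A single such symmetry then implies a whole hierarchy. We shall also see that phase invariance can be replaced by the mere absence of quadratic terms.

\bigskip

\noindent{\bf 3. Higher symmetries of the $N=2$ super GNLS equations.}
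In this section we prove the necessity of the conditions in Proposition 1. We use an $N=2$ version of the symbolic method \cite{sw} (see \cite{tw} for $N=1$), together with the resonance argument of Zakharov and Schulman \cite{zs}.

It is enough to study the equation for $F$. Indeed, the form of \p{X} is preserved by the mirror map, which interchanges $D$ with $\Db$ and $F$ with $\Fb$, reverses $t$, and replaces $\la abc\ra$ by $-\la cba\ra$ with the usual signs for odd vectors. This map interchanges the associators in $V^+$ with those in $V^-$.

Introduce the chiral and antichiral plane waves
\[
E_i=e^{x_i(z+\frac12\theta\tb)+\tb\eta_i},\qquad
\Eb_j=e^{-y_j(z-\frac12\theta\tb)+\theta\zeta_j},
\]
with independent even $x_i,y_j$ and odd $\eta_i,\zeta_j$. In terms of $\xi_i=\eta_i-x_i\theta$ and $\xb_j=\zeta_j+y_j\tb$ one has
\begin{equation}
\begin{array}{lll}
\Db E_i=\xi_iE_i,& D\xi_i=-x_i,& \Db\xi_i=0,\\[2pt]
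D\Eb_j=\xb_j\Eb_j,& \Db\,\xb_j=y_j,& D\xb_j=0 .
\end{array}
\label{rules}
\end{equation}
Let $G$ have degree $n_+$ in $F$ and $n_-$ in $\Fb$. Substitute $F=\sum_{i\leq n_+}a_iE_i$ and $\Fb=\sum_{j\leq n_-}b_j\Eb_j$, where $a_i$ and $b_j$ are arbitrary even elements of $V^+$ and $V^-$ tensored with a Grassmann algebra. Keep the part linear in each amplitude and divide by the product of all the waves. The result $\sigma(G)$ is a polynomial in $x,y,\xi,\xb$. It is the polarization of $G$, so it vanishes only if $G$ does. To a term of this type in $Y^+$ we attach
\begin{equation}
\omega_p=\Big(\sum x_i-\sum y_j\Big)^p-\sum x_i^p+\sum y_j^p .
\label{om}
\end{equation}
For a term in $Y^-$ the first summand is replaced by $-(\sum y_j-\sum x_i)^p$. With these definitions,
\begin{equation}
\sigma([X_1,Y]^\pm)=-\omega_2\,\sigma(Y^\pm).
\label{ad}
\end{equation}
Put $\kappa_{ij}=x_i+\xi_i\xb_j$. When the waves are placed in the three arguments in the order shown by the amplitudes, the cubic terms of \p{X} give
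\begin{align}
X_3^+&:\ -2\kappa_{21}\la a_1b_1a_2\ra, &\omega_2&=2(x_1-y_1)(x_2-y_1),\nonumber\\
X_3^-&:\ 2(y_1+\xi_2\xb_1)\la b_1a_2b_2\ra, &\omega_2&=-2(x_2-y_1)(x_2-y_2).
\label{vert}
\end{align}
We now examine $[X,Y]=0$ degree by degree.

\medskip
\noindent 1. The linear terms.

For a term of $Y^+$, the polynomial $\omega_2$ vanishes identically only if $(n_+,n_-)=(1,0)$. The lowest degree part of a symmetry commutes with $X_1$. By \p{ad} it is therefore linear, with $Y_1^+$ depending only on $F$. In particular, a symmetry without a linear part is zero. Chirality excludes $\Db F^{(n)}$ from $Y_1^+$. Since $X$ is homogeneous in dimension, each homogeneous part of a symmetry is again a symmetry. This proves the first assertion of Proposition 1, and we assume from now on that $Y$ has the form \p{Y}.

\medskip
\noindent 2. The cubic terms.

The equation $[X_1,Y_3]+[X_3,Y_1]=0$ shows that $Y_3$ is phase invariant and that
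\begin{align*}
\omega_2\,\sigma(Y_3^+)&=-2\kappa_{21}M_{12}-2\kappa_{11}M_{21},\\
M_{ij}&=(x_1+x_2-y_1)^p\gamma\la a_ib_1a_j\ra-x_i^p\la\gamma a_i,b_1,a_j\ra\\
&\quad+y_1^p\la a_i,\gamma b_1,a_j\ra-x_j^p\la a_i,b_1,\gamma a_j\ra .
\end{align*}
Taking the coefficient of $\xi_2\xb_1$, we see that $M_{12}$ vanishes both at $y_1=x_1$ and at $y_1=x_2$. For $p=0$ this is condition (i). For $p\geq1$ the monomials $x_1^p$ and $x_2^p$ are independent, and we obtain \p{cen}. It follows that
\begin{equation}
\sigma(Y_3^\pm)=\frac{\omega_p}{\omega_2}\,\gamma\,\sigma(X_3^\pm).
\label{Y3}
\end{equation}

\medskip
\noindent 3. The quintic terms.

Let $p\geq3$ and consider $[X_1,Y_5]+[X_3,Y_3]=0$. The symbol of $X_3(X_3^+)$ is a sum of terms $T$, in each of which an inner vertex \p{vert} is inserted in one argument of an outer vertex. By \p{Y3} and \p{cen},
\begin{equation}
\omega_2\,\sigma(Y_5^+)=\gamma\sum_T
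\Big(\frac{\omega_p^{\rm out}}{\omega_2^{\rm out}}-\frac{\omega_p^{\rm in}}{\omega_2^{\rm in}}\Big)T,
\qquad \omega_q^{\rm out}+\omega_q^{\rm in}=\omega_q ,
\label{five}
\end{equation}
where $\omega_q$ now refers to $(n_+,n_-)=(3,2)$. With
\[
v_1=x_1-y_1,\quad v_2=x_2-y_1,\quad v_3=x_2-y_2,\quad v_4=x_3-y_2
\]
we have $\omega_2=2(v_1v_2+v_3v_4+v_1v_4)$. This form has rank four, so the quadric $\omega_2=0$ is irreducible. On it the bracket in \p{five} equals $-\omega_p/\omega_2^{\rm in}$. At the point $x=(2,2,-1)$, $y=(0,0)$ of the quadric, no difference $x_i-y_j$ vanishes and
\begin{equation}
\omega_p=3^p-2^{p+1}-(-1)^p>0\qquad(p\geq3).
\label{pt}
\end{equation}
Hence, at a generic point of the quadric,
\begin{equation}
\gamma\sum_T T/\omega_2^{\rm in}=0 .
\label{amp}
\end{equation}
The order $p$ has dropped out.

Let us evaluate the three terms in which the amplitudes appear in the order $a_1b_1a_2b_2a_3$. Put $\cE=E_1\Eb_1E_2\Eb_2E_3$, $\kappa=\kappa_{21}\kappa_{32}$ and $\nu=x_3+\xi_3(\xb_1+\xb_2)$. From \p{rules},
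\begin{gather*}
D(\kappa_{21}\xi_3\cE)=-\kappa\cE,\qquad D(\xi_3\cE)=-\nu\cE,\\
\Db(\kappa_{32}E_2\Eb_2E_3)=(v_4\xi_3+\kappa_{32}\xi_2)E_2\Eb_2E_3,\\
D\big(E_1\Eb_1\Db(\kappa_{32}E_2\Eb_2E_3)\big)=-(\kappa+v_4\nu)\cE .
\end{gather*}
Using also $y_1+\xi_2\xb_1=\kappa_{21}-v_2$, we find that these three terms contribute to $\frac12\sum T/\omega_2^{\rm in}$ the expression
\begin{multline}
\frac{\kappa}{v_1v_2}\la\la a_1b_1a_2\ra b_2a_3\ra
+\frac{\kappa-v_2\nu}{v_2v_3}\la a_1\la b_1a_2b_2\ra a_3\ra\\
+\frac{\kappa+v_4\nu}{v_3v_4}\la a_1b_1\la a_2b_2a_3\ra\ra .
\label{three}
\end{multline}
The three coefficients add up to $\kappa\omega_2/(2v_1v_2v_3v_4)$, which vanishes on the quadric. There \p{three} reduces to
$\kappa\,\ell/(v_1v_2)+(\kappa+v_4\nu)\,r/(v_3v_4)$.

The denominators can be removed all at once. Set $y_3=x_1+x_2+x_3-y_1-y_2$. On the quadric the triples $(x_i)$ and $(y_j)$ have the same sum and the same sum of squares. The cubic polynomials $\prod_i(x_i-w)$ and $\prod_j(y_j-w)$ therefore differ by a quantity $P$ independent of $w$, and $\prod_i(x_i-y_j)=P$ for every $j$. In particular, $P/(v_1v_2)=x_3-y_1$ and $P/(v_3v_4)=x_1-y_2$. Thus \p{amp} says that $\gamma$ annihilates, on the quadric, the polynomial
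\begin{equation}
\sum_{S_3\times S_2}\Big\{(x_3-y_1)\,\kappa\,\ell+(x_1-y_2)\big(\kappa+(x_3-y_2)\nu\big)\,r\Big\}.
\label{N}
\end{equation}
Here $\ell$ and $r$ have the arguments shown in \p{ass}, and the sum permutes the triples $(x_i,\xi_i,a_i)$ among themselves, and likewise the triples $(y_j,\xb_j,b_j)$.

Write $\ell_{ijk}=\ell(a_i,b_1,a_j,b_2,a_k)$ and $\tilde\ell_{ijk}=\ell(a_i,b_2,a_j,b_1,a_k)$, and similarly for $r$. The coefficient of the monomial $\xi_3\xb_2$ in \p{N} is the quadratic form
\begin{align*}
Q=\sum_{(i,j)=(1,2),(2,1)}\Big\{\,&x_j(x_3-y_1)\ell_{ij3}+x_j(x_i-y_2)r_{ij3}\\
&+x_j(x_j-y_2)\tilde\ell_{i3j}+x_j(x_i-y_1)\tilde r_{i3j}\\
&+(x_i-y_2)(x_3-y_2)r_{ij3}+(x_i-y_1)(x_3-y_1)\tilde r_{ij3}\Big\}.
\end{align*}
Each component of $\gamma Q$ is a constant multiple of $\omega_2$. But $\omega_2$ contains the monomial $y_1y_2$ and $Q$ does not, so $\gamma Q=0$. The coefficient of $x_2^2$ gives $\gamma\tilde\ell_{132}=0$. As the amplitudes are arbitrary, this means $\gamma\ell=0$. The coefficient of $x_2y_1$ then gives $\gamma\tilde r_{132}=-\gamma\tilde r_{213}$. So $\gamma r$ changes sign under a cyclic permutation of its three arguments in $V^+$. Applying the permutation three times, we get $\gamma r=0$. Together with the mirror map, this proves that (iii) is necessary.

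\medskip
We add two comments on the generality of this result.

First, couplings of higher dimension cannot remove the obstruction. Suppose that nonlinear terms of dimension greater than 2 are added to $X$, and that the new flow has a symmetry whose linear part is that of \p{Y}, with $\gamma\neq0$. The part of lowest dimension of this symmetry commutes with $X$. By step 1 it has a nonzero linear part, so it is a symmetry \p{Y} of $X$.

Second, phase invariance is forced. {\it Let $X$ be any flow of dimension 2 with linear part $(F'',-\Fb'')$ and no quadratic terms. If it has a symmetry \p{Y} with $\gamma=1$, $p\geq3$ and $p\neq5$, then it is phase invariant, and hence of the form \p{X} with $V$ associative.} To see this, let $d\geq3$ be the lowest degree in which $X$ has a non-invariant term, say in $X^+$, so that $n_+\neq n_-+1$. By \p{ad} and induction, $Y$ is invariant in degrees below $d$. For the terms of type $(n_+,n_-)$ we then have $\omega_2\sigma(Y_d^+)=\omega_p\sigma(X_d^+)$. By dimension, $\sigma(X_d^+)$ has degree at most one in $x,y$. The form $\omega_2$ has determinant $\pm(n_+-n_--1)\neq0$, so it is irreducible and must divide $\omega_p$. Adjoin $y_0=\sum x_i-\sum y_j$ to the $y$'s. Then $\omega_p$ is the difference of the $p$-th power sums of two lists with equal sums, of unequal lengths and of total length at least four. If neither list is empty, take them to be $(2,2,-1)$ and $(3)$, padded with zeros. Then $\omega_2=0$, while $\omega_p\neq0$ by \p{pt}. If $n_+=0$, take for the $y$'s the roots of $w^4-w-1$, padded with zeros. Their power sums start with $0,0,3,4$ and obey $\omega_q=\omega_{q-3}+\omega_{q-4}$, so they vanish only for $q=1,2,5$. In both cases we reach a contradiction.

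\bigskip

\noindent{\bf 4. Reductions of the $N=2$ super KP hierarchy with associative coefficients.}
We turn to the existence of the flows. It costs little more to treat all the operators
\begin{align}
L_s={}&\partial^s+\sum_{j=1}^{s-1}\big(J_j\partial-[DJ_j]\Db\big)\partial^{s-1-j}\nonumber\\
&-J_s-\Db\partial^{-1}[DJ_s]-F\Fb-F\Db\partial^{-1}[D\Fb],
\label{Ls}
\end{align}
where the $J_j$ are even unconstrained superfields. It was conjectured in \cite{bks1} that for matrix coefficients the Lax equations
\begin{equation}
\partial_pL_s=[(L_s^{p/s})_{\geq1},L_s],\qquad \partial_p\equiv\partial/\partial t_p ,
\label{lax}
\end{equation}
are consistent for all $s$, and that they admit an involution in a suitable basis. The subscript denotes the differential part without its constant term. The second flows were checked there for $s\leq3$. Our argument is a noncommutative version of the calculus of chirality preserving operators due to Popowicz \cite{pop} and to Delduc and Gallot \cite{dg}, whose relation to \p{Ls} was pointed out in \cite{ks}.

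We work in the free unital associative superalgebra $\cR$ generated by $J_j,F,\Fb$ and their derivatives, subject to \p{DD} and $DF=\Db\,\Fb=0$. Identities in $\cR$ hold for superfields with values in any associative superalgebra $\cA$. Define new generators $\tilde J_j$ by $\tilde J_s=J_s$ and by the symmetric ordering
\[
\sum_{j=1}^{s-1}J_j\partial^{s-1-j}=\frac12\sum_{j=1}^{s-1}\big(\tilde J_j\partial^{s-1-j}+\partial^{s-1-j}\tilde J_j\big).
\]
This change of basis is local and triangular, hence invertible. Let $\star$ be the antilinear involution of $\cR$ given by
\begin{gather}
(ab)^\star=(-1)^{|a||b|}b^\star a^\star,\quad (Da)^\star=\Db a^\star,\quad(\Db a)^\star=Da^\star,\nonumber\\
\tilde J_j^\star=(-1)^j\tilde J_j,\quad F^\star=i^s\Fb,\quad \Fb^\star=i^sF .
\label{star}
\end{gather}
For matrices it is the involution proposed in \cite{bks1}, combined with the graded transposition that multiplies odd matrix units by $-i$.

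\medskip
\noindent{\it Proposition 2. For every $s\geq1$, the equations \p{lax} are satisfied by local, mutually commuting flows of $J_j,F,\Fb$. These flows preserve each of the constraints $J_s=0$ and $F=\Fb=0$, and obey $(\partial_pa)^\star=(-1)^{p+1}\partial_p(a^\star)$. For any even or odd trace on $\cA$, they conserve the superspace integrals $H_q$ of the trace of the constant part of $L_s^{q/s}$.}
\medskip

To a series $U=\sum_{j\leq M}u_j\partial^j$ with even coefficients we associate the operator $\hat U=U\partial-[DU]\Db$, where $[DU]=\sum[Du_j]\partial^j$. Multiplying two such operators with the help of \p{DD}, one finds
\begin{equation}
\hat U\hat W=\widehat{U*W},\qquad U*W=U\partial W-[DU][\Db W].
\label{prod}
\end{equation}
The product $*$ is therefore associative, with unit $\partial^{-1}$. In what follows, powers and commutators of series refer to it. The differential operators $U_+$ form a subalgebra, and so do the series $U_-$ of negative order. Moreover $(\hat U)_{\geq1}=\widehat{U_+}$, and the constant part of $\hat U$ is $\res U=u_{-1}$.

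Using $\partial^{-1}g'\partial^{-1}=g\partial^{-1}-\partial^{-1}g$, one checks that
\begin{gather*}
K(J)\equiv J\partial^{-1}+\partial^{-1}[\Db DJ]\partial^{-1}=\partial^{-1}J-\partial^{-1}[D\Db J]\partial^{-1},\\
[DK(J)]=\partial^{-1}[DJ],\qquad[\Db K(J)]=[\Db J]\partial^{-1},
\end{gather*}
and that $L_s=\hat\cL$, where
\begin{equation}
\cL=\partial^{s-1}+\sum_{j=1}^{s-1}J_j\partial^{s-1-j}-K(J_s)-F\partial^{-1}\Fb .
\label{cL}
\end{equation}
There is a unique root $R=1+\sum_{j\geq1}c_j\partial^{-j}$ of $R^s=\cL$, and its coefficients lie in $\cR$. Indeed, the coefficient of $\partial^{s-1-j}$ in $R^s$ is $sc_j$ plus a differential polynomial in $c_1,\ldots,c_{j-1}$. Put $U_p=(R^p)_+$ and $N_p=(R^p)_-$. Then \p{lax} reads $\partial_p\cL=[U_p,\cL]$.

Extend $\star$ to series by $\partial^\star=-\partial$, and set $\iota U=-U^\star$. By \p{prod} and \p{star}, $\iota(U*W)=\iota W*\iota U$. Also,
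\[
\iota K(J)=K(J^\star),\qquad \iota(F\partial^{-1}\Fb)=(-1)^sF\partial^{-1}\Fb .
\]
The symmetric ordering gives $\iota\cL_+=(-1)^s\cL_+$, and so $\iota\cL=(-1)^s\cL$. Uniqueness of the root implies $\iota R=-R$ and $\iota U_p=(-1)^pU_p$.

For a differential $U$ and an even $G\in\cR$, define
\begin{equation}
U\triangleright G=-D\sum_ju_j\Db G^{(j)},\qquad
G\triangleleft U=\Db\sum_j(-\partial)^j\big([DG]u_j\big).
\label{act}
\end{equation}
The first operation is a left action, because $(-DU\Db)(-DW\Db)=-D(U*W)\Db$. The second is a right action, because $(U\triangleright G)^\star=G^\star\triangleleft\iota U$. The first produces chiral elements and annihilates antichiral ones, and the second does the opposite. Their mixed compositions thus vanish, and $\rho(U)G=U\triangleright G-G\triangleleft U$ is a representation of the Lie algebra of differential $U$'s. Next, \p{prod} gives
\begin{align*}
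U*K(J)&=UJ-\big[D(U[\Db J])\big]\partial^{-1},\\
U*(F\partial^{-1}\Fb)&=\big(U\partial F-[DU][\Db F]\big)\partial^{-1}\Fb .
\end{align*}
Since $K(G)=G\partial^{-1}$ for chiral $G$, the negative parts of these two series are $K(U\triangleright J)$ and $(U\triangleright F)\partial^{-1}\Fb$. Applying $\iota$ we obtain the products in the opposite order, and therefore
\begin{equation}
[U,\cL]_-=-K(\rho(U)J_s)-(\rho(U)F)\partial^{-1}\Fb-F\partial^{-1}(\rho(U)\Fb).
\label{neg}
\end{equation}
On the other hand, $[U_p,\cL]=-[N_p,\cL]$ has order at most $s-2$. Its differential part defines $\partial_pJ_1,\ldots,\partial_pJ_{s-1}$. By \p{neg}, the rest of the Lax equation is satisfied by
\begin{equation}
\partial_pG=\rho(U_p)G,\qquad G=J_s,\ F,\ \Fb .
\label{flows}
\end{equation}
These flows are local, and they preserve chirality and the two constraints. The involution property follows from $\iota U_p=(-1)^pU_p$: use \p{flows} for $J_s,F,\Fb$, and $\iota[U_p,\cL]=(-1)^{p+1}[U_p,\iota\cL]$ for the other $\tilde J_j$.

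The derivation $\partial_p-[U_p,\cdot\,]$ annihilates $R^s$. It also annihilates $R$, as one sees by looking at the leading coefficient of the image of $R$. Hence
\[
\partial_pU_q-\partial_qU_p=\big([U_p,U_q]-[N_p,N_q]\big)_+=[U_p,U_q].
\]
It follows that $[\partial_p,\partial_q]$ annihilates $\cL_+$. Since $\rho$ is a representation, it annihilates $J_s,F,\Fb$ too. Finally, let $\tr$ be a linear form on $\cA$ vanishing on supercommutators. Cyclicity and integration by parts in superspace give
\[
\int dZ\,\tr\res\,[U,W]=\int dZ\,\tr\res\,U\big(W'+[D\Db W]+[\Db DW]\big)=0 ,
\]
where $dZ=dz\,d\theta\,d\tb$. So $H_q=\int dZ\tr\res R^q$ is conserved, and Proposition 2 is proved.

Rectangular matrices fit into this scheme as follows. Split $\cA$ into blocks $\cA_{\alpha\beta}$, $\alpha,\beta=1,2$, by an even idempotent, and take $J_j,F,\Fb$ with values in $\cA_{11},\cA_{12},\cA_{21}$, respectively. Then $\cL$ is block diagonal with lower block $\partial^{s-1}$, and the flows respect these conditions.

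Every associative superpair arises in this way, through its standard embedding (see \cite{loos}). Put $\cA_{12}=V^+$ and $\cA_{21}=V^-$. For $a\in V^+$ and $b\in V^-$, let $ab$ be the couple of maps $c\mapsto\la abc\ra$ on $V^+$ and $d\mapsto\la dab\ra$ on $V^-$. Let $ba$ be the couple $c\mapsto\la cba\ra$, $d\mapsto\la bad\ra$. Let $\cA_{11}$ be spanned by the identity and the $ab$, and $\cA_{22}$ by the identity and the $ba$. The vanishing of \p{ass} makes the block multiplication associative, and the grading is inherited from $V$.

We can now complete the proof of Proposition 1. Take $s=1$ and $J_1=0$. Then $U_p$ is $\partial^{p-1}$ plus nonlinear terms, and $U_2=\partial-2F\Fb$. For an associative superpair, \p{flows} is thus a commuting hierarchy whose linear parts are those of \p{Y} with $\gamma=1$, and whose second flow is \p{X}.

For an arbitrary pair, the sums in \p{act} consist of words in which $F$ and $\Fb$ alternate. Choose a bracketing of each word by triple products, and call the resulting flow $X^{(p)}$. We may take $X^{(1)}=\partial$ and $X^{(2)}=X$. Let $I$ be the ideal generated by the associators. Since $V/I$ is associative, $[X,X^{(p)}]$ takes values in $I$. If $\gamma$ is in the centroid, it can be moved out of any argument, and so
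\[
[X,\gamma X^{(p)}]=\gamma[X,X^{(p)}].
\]
For $p=1,2$ the right-hand side is zero. For $p\geq3$ it is zero under condition (iii), because the kernel of $\gamma$ is then an ideal containing $I$. A derivation as in (i) is itself a linear symmetry. This proves that all three conditions are sufficient.

\bigskip

\noindent{\bf 5. The simple $N=2$ super GNLS hierarchies.}
An ideal of $V$ corresponds to a triangular form of \p{X}, in which the fields of the quotient evolve by themselves. The building blocks are therefore the simple pairs.

\medskip
\noindent{\it Proposition 3. Let $V$ be simple. The equations \p{X} have a nonzero symmetry of some dimension $p\geq3$ if and only if $V$ is isomorphic to one of the following pairs, with $\la abc\ra=abc$:

(a) the supermatrices of sizes $(k|l)\times(n|m)$ and $(n|m)\times(k|l)$;

(b) the $k\times n$ and $n\times k$ matrices over ${\mathbb C}[\epsilon]$, where $\epsilon$ is odd and $\epsilon^2=1$.

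\noindent In these cases every symmetry is a linear combination of the flows \p{flows} and a derivation.}
\medskip

The eigenspaces of an element of the centroid are ideals, so for a simple pair the centroid consists of scalars. In view of Proposition 1, it remains to list the simple associative superpairs. Let $\cA$ be the standard embedding of such a pair, and let ${\cal J}$ be a nonzero graded ideal of $\cA$. It is the sum of its blocks, and $({\cal J}_{12},{\cal J}_{21})$ is an ideal of $V$. This ideal is not zero. Otherwise ${\cal J}_{11}$ and ${\cal J}_{22}$ would annihilate $V^\pm$, and would vanish by construction. Hence ${\cal J}$ contains $V^\pm$. The triple products span a nonzero ideal, that is, all of $V$, so ${\cal J}$ is not nilpotent. The radical of $\cA$, being graded and nilpotent, is therefore zero. As any two nonzero graded ideals intersect, $\cA$ is a simple superalgebra. By Wall's theorem \cite{wall}, a finite-dimensional simple complex associative superalgebra is either a full supermatrix algebra or a full matrix algebra over ${\mathbb C}[\epsilon]$. Diagonalizing the even idempotent gives (a) and (b). Conversely, these pairs are associative, and multiplication by matrix units shows that they are simple.

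\medskip
\noindent 1. The supermatrix case.

For $l=0$ write $F=\sum e_{Aa}F_{Aa}$ and $\Fb=\sum\Fb_{aB}e_{aB}$ in terms of matrix units. One recovers the $(k|n,m)$--MGNLS hierarchy of \cite{bks1}, and Proposition 3 shows that it has no even local symmetries beyond its Lax flows and the constant linear ones. In this case $\la abc\ra=0$ whenever $a\in V^+$ and $b\in V^-$ have opposite parities. That property fails for $kl\neq0$. The corresponding hierarchies thus cannot be obtained from an MGNLS hierarchy by restricting the fields to subspaces. Their integrals $H_q$ are formed with the supertrace.

\medskip
\noindent 2. The queer case.

Write $F=B+\epsilon\Phi$ and $\Fb=\overline B+\epsilon\overline\Phi$, with bosonic matrices $B,\overline B$ and fermionic matrices $\Phi,\overline\Phi$. Then $F\Fb=g+\epsilon\mu$, where $g=B\overline B-\Phi\overline\Phi$ and $\mu=\Phi\overline B+B\overline\Phi$. The second flow is
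\begin{align}
\partial_tB&=B''+2D\big(g\Db B+\mu\Db\Phi\big),\nonumber\\
\partial_t\Phi&=\Phi''+2D\big(g\Db\Phi-\mu\Db B\big),\nonumber\\
\partial_t\overline B&=-\overline B''+2\Db\big([D\overline B]g-[D\overline\Phi]\mu\big),\nonumber\\
\partial_t\overline\Phi&=-\overline\Phi''+2\Db\big([D\overline\Phi]g+[D\overline B]\mu\big).
\label{queer}
\end{align}
Without the terms in $\mu$ this would be the $(k|n,n)$--MGNLS flow, up to the sign of $\overline\Phi$. For the same reason as above, \p{queer} is not a restriction of an MGNLS hierarchy, although it is a restriction of the supermatrix one with $l=k$, $m=n$. The natural trace is here the odd one, which takes the trace of the coefficient of $\epsilon$. The integrals $H_q$ are consequently fermionic, the first being proportional to $\int dZ\tr\mu$.

\bigskip

\noindent{\bf 6. The bosonic limit and the Fordy--Kulish equations.}
Let $V$ be purely odd, so that all the superfields are fermionic. The bosonic components are $f=\Db F|$ and $\overline f=D\Fb|$, the bar $|$ denoting evaluation at $\theta=\tb=0$. Applying $\Db$ and $D$ to \p{X} and setting $F|=\Fb|=0$, we find
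\begin{equation}
\partial_tf=f''+\{f\overline ff\},\quad
\partial_t\overline f=-\overline f''-\{\overline ff\overline f\},\quad
\{abc\}=\la abc\ra+\la cba\ra .
\label{bos}
\end{equation}
The Fordy--Kulish equation of an irreducible Hermitian symmetric space is \p{bos} with the products of the corresponding simple complex Jordan pair \cite{fk,svi,loos}. The rectangular matrices correspond to the Grassmannians. Every equation \p{bos} has $N=2$ extensions \p{X}, since the part of $\la abc\ra$ antisymmetric in $a,c$ may be chosen freely.

\medskip
\noindent{\it Proposition 4. The Fordy--Kulish equation of an irreducible Hermitian symmetric space has an extension \p{X} by fermionic superfields with a nonzero symmetry of dimension $p\geq3$ if and only if the space is a complex Grassmannian. Every such extension is, up to a linear change of the fields, the second flow of a $(k|0,m)$--MGNLS hierarchy.}
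\medskip

Indeed, an ideal for $\la\,\cdot,\cdot,\cdot\,\ra$ is an ideal for $\{\,\cdot,\cdot,\cdot\,\}$. So $V$ is simple and Proposition 3 applies. The only purely odd pairs in its list are the ordinary rectangular matrices with all entries odd, for which \p{bos} is the matrix NLS equation. The converse is the case $l=n=0$ of series (a).

Apart from the low rank coincidences with Grassmannians, this rules out the quadrics, the spaces $Sp(n)/U(n)$ and $SO(2n)/U(n)$, and the two exceptional spaces. For the last two, more is true. Their Jordan pairs do not embed in the symmetrization of any associative pair \cite{lm}. The $E_6$ and $E_7$ equations therefore do not even arise from the bosonic limit \p{bos} of an integrable system \p{X} by restricting $f,\overline f$ to subspaces.

Integrability of the bosonic limit is not sufficient even for a Grassmannian. Let $V^+$ and $V^-$ consist of rows and columns of length $m\geq2$, and let $\la abc\ra=\lambda abc+(1-\lambda)cba$. Then \p{bos} is the vector NLS equation for every $\lambda$, whereas on $V^+$
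\[
\ell-r=\lambda(1-\lambda)\big((a_2b_1)(a_1b_2)\,a_3-(a_2b_2)(a_3b_1)\,a_1\big).
\]
Only $\lambda=1$ and $\lambda=0$ are integrable. They give the $(1|0,m)$ and $(m|0,1)$ hierarchies.

\bigskip

\noindent{\bf Summary}.
We have determined the even local symmetries of all phase invariant $N=2$ supersymmetric NLS equations of canonical dimension for chiral and antichiral superfields. A nondegenerate symmetry of any one order $p\geq3$ exists exactly when the couplings form an associative superpair, and then there is a full commuting hierarchy with a Lax representation. The simple hierarchies are the supermatrix and the queer ones. The MGNLS hierarchies of \cite{bks1} are the simple members whose Lax operator is an ordinary matrix, and they are the only integrable extensions of this kind of the irreducible Fordy--Kulish equations. We have also established the consistency and the involution property of the operators $L_s$ for all $s$, over any associative superalgebra. The classification does not cover equations with quadratic terms, with non-scalar dispersion, or with unconstrained superfields such as those of \cite{sk}.

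\end{document}
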